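\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\nc}[1]{\langle\hspace{-.7mm}\langle #1\rangle\hspace{-.7mm}\rangle}

\begin{document}

\title{A simple proof of the Belegradek--Osin Rips construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic group, Rips construction, Greendlinger lemma, Kazhdan property (T)}

\begin{abstract}
We give a direct proof of the theorem of Belegradek and Osin that the kernel in the Rips construction can be made a quotient of any non--elementary hyperbolic group. The relative version and the assertions on torsion and outer automorphisms are included. No small cancellation or Dehn filling theorem is assumed. Their place is taken by a count of angles along a shortest tree in a punctured disc.
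\end{abstract}
\maketitle

\section{Introduction and main results}

Rips \cite{Rips} showed that every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup. Belegradek and Osin \cite{BO} found that this subgroup can be made a quotient of a prescribed hyperbolic group. The purpose of this note is to simplify the proof of their theorem. (The terminology is recalled in Section 2.)

\begin{thm}[Belegradek--Osin]\label{rips}
Suppose that a finitely generated group $Q$ is finitely presented with respect to a subgroup $S$, and that $H$ is a non--elementary hyperbolic group. Then one can find an exact sequence
$$
1\to N\to G\stackrel{\e}{\to} Q\to 1
$$
and a monomorphism $\iota\colon S\to G$ with the following properties.
\begin{enumerate}
\item[(a)] $H$ maps onto $N$.
\item[(b)] $\iota(S)\ne G$, and $G$ is hyperbolic relative to $\iota(S)$.
\item[(c)] $\e(\iota(s))=s$ for all $s\in S$.
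\item[(d)] $G$ is torsion free if $H$ and $S$ are, in particular if $H$ and $Q$ are.
\item[(e)] Conjugation embeds $Q$ in $\Out(N)$ as a subgroup of finite index.
\end{enumerate}
\end{thm}

The case of trivial $S$ reads as follows.

\begin{cor}
Every finitely presented group has the form $G/N$, where $G$ is hyperbolic and $N$ is a quotient of a given non--elementary hyperbolic group $H$. If $H$ has no torsion, $G$ can be chosen without torsion.
\end{cor}

The proof in \cite{BO} is a brief deduction from Osin's small cancellation theorem over relatively hyperbolic groups \cite[Theorem 2.4]{SCT}, the description of suitable subgroups in \cite{AMO}, and Olshanskii's theorem on common quotients \cite{Ols,Ols-bl}. Nearly all the work lies in these results, and in the theory of contiguity diagrams \cite{Ols} on which the two quotient theorems rest. The geometric approach to such quotients first proves that a cone--off is hyperbolic. It then uses either a Cartan--Hadamard theorem \cite{Cou} or an induction on windmills \cite{DGO}. That induction has been adapted to projection complexes, and shortened, in \cite{CMM,BDD,CM}.

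We use none of these tools. The group $G$ is obtained from a free product in one step, by imposing relators of Rips' original form. To control it we prove a Greendlinger lemma (Proposition \ref{green}) from one geometric fact: a large angle in a triangle is opposite the longest side. The proof takes less than two pages, and all our small cancellation arguments are in Section 3. Beyond textbook material we quote only the facts (F1)--(F3) below. None of them concerns adding relations, and the last two are needed only for the sake of (e).

\begin{rem}
Several ingredients are borrowed. The choice of the elements $t_i$ in Section 2 and the rescaling argument for (e) follow \cite{BO,BS}. Identifying the images of two free factors is the common quotient trick of \cite{Ols-bl,AMO}. Cutting a diagram along a shortest system of paths is a device of Olshanskii (see \cite{Ols,OOS}), and minimal products of conjugates underlie Delzant's proof of a Greendlinger lemma \cite{Del,LL}. These are the arguments closest to ours. Our axioms are modelled on the projection axioms \cite{Beh,BBF} and on spinning families \cite{CMM}. The step that appears to be new is Lemma \ref{count}, together with its use on a shortest tree in place of contiguity estimates or windmills.
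\end{rem}

\section{Proof of Theorem \ref{rips}}

Let $X$ be a finite set. A group $G$ with a subgroup $S$ is {\it finitely presented with respect to} $S$ if $G=(F(X)\ast S)/\nc{\mathcal R}$ for some such $X$ and a finite set $\mathcal R$. The {\it area} of a word in $X^{\pm1}\cup S$ that is trivial in $G$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product equals the word in $F(X)\ast S$. If area is bounded by a linear function of length, then $G$ is {\it hyperbolic relative to} $S$ \cite{RHG}.

We use basic hyperbolic geometry \cite{BH} freely, along with the following facts.

\begin{enumerate}
\item[(F1)] A non--elementary hyperbolic group without nontrivial finite normal subgroups contains an element $a$ of infinite order such that $u^{-1}a^ju\in\gp a$ with $j\ne0$ implies $u\in\gp a$ \cite[Lemma 3.8]{Ols}. (In a torsion free group any $a\neq 1$ that is not a proper power will do.)

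\item[(F2)] There is a non--elementary torsion free hyperbolic group with property (T), namely a torsion free cocompact lattice in $Sp(2,1)$. An isometric action of a group with (T) on an $\mathbb R$--tree has a fixed point \cite{HV}.

\item[(F3)] Let a finitely generated group $G$ be hyperbolic relative to $S$. An element of infinite order that is not conjugate into $S$ has virtually cyclic centralizer \cite[Theorem 4.3]{ESBG}. Further, $G$ acts on a locally finite hyperbolic graph $\mathcal X$ containing a Cayley graph of $G$ as an invariant subgraph, and the stabilizers of the components of the complement are conjugates of $S$. (This is the cusped space \cite[Theorem 3.25]{GM}; see also \cite{Hru}. For finite $S$ take the Cayley graph itself.)
\end{enumerate}

Given $a$ as in (F1), there is $b$ such that $a,b$ freely generate a free group. Indeed, take $u\notin\gp a$. By (F1), every nontrivial power of $a$ moves the pair of fixed points of $uau^{-1}$ in the boundary off itself. The same is then true of a small neighborhood of this pair, and ping--pong applies to $a$ and a high power $b$ of $uau^{-1}$.

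Now let $H_1,H_2$ be groups as in (F1). For $\nu=1,2$ fix such elements $a_\nu,b_\nu\in H_\nu$ and a finite generating set $Y_\nu$ containing them. For a finite set $X$ and any group $S$ put
$$
G_0=H_1\ast H_2\ast F(X)\ast S .
$$
Lengths $|g|$ and distances $d(x,y)$ in $G_0$ refer to the generating set $Y_1\cup Y_2\cup X\cup S$. Fix elements $t_1,\dots,t_q\in G_0$, words representing them, and indices $\nu(1),\dots,\nu(q)\in\{1,2\}$. Put $m=10^5$. Given a large integer $\lambda$, choose $n_\nu>0$ with $|a_\nu^{n_\nu}|=\lambda$, and set
\begin{equation}\label{rel}
r_i=a^{n+im+1}\,b\,a^{n+im+2}\,b\cdots b\,a^{n+im+m}\,t_i ,
\end{equation}
where $a,b,n$ stand for $a_{\nu(i)},b_{\nu(i)},n_{\nu(i)}$. The next result is proved in Section 3.

\begin{thm}\label{quot}
Let $K=\nc{r_1,\dots,r_q}$ and $G=G_0/K$. If $\lambda$ is large enough, then
\begin{enumerate}
\item[(i)] all nontrivial elements of $K$ are longer than $\lambda$, so $S$ embeds in $G$;
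\item[(ii)] $G$ is hyperbolic relative to $S$;
\item[(iii)] elements of finite order in $G$ lift to elements of finite order in $G_0$, and the image of $a_1$ has infinite order.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{rips}]
Write $Q=(F(X)\ast S)/\nc{\mathcal R}$, where $X$ and $\mathcal R$ are finite and $X$ generates $Q$. Let $Z$ be the finite set of letters from $S$ occurring in $\mathcal R$. Then $Q$ is the amalgam of $\gp{X,Z}=Q$ and $S$ over $\gp Z$, so $Z$ generates $S$ (cf.\ \cite[Theorem 1.1]{RHG}).

Let $H_1$ be the quotient of $H$ by its maximal finite normal subgroup, and let $H_2$ be the group in (F2). As the $t_i$ with $\nu(i)=1$ take the elements of
$$
\{xyx^{-1},\ x^{-1}yx \;:\; x\in X\cup Z,\ y\in Y_1\}\cup\mathcal R\cup Y_2,
$$
and as those with $\nu(i)=2$ take the elements of $Y_1$. An element of finite order in $G_0$ is conjugate into $H_1$ or $S$. It is therefore conjugate to an element of length at most some constant $c_0$. Apply Theorem \ref{quot} with $\lambda>2c_0+2$.

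In $G$ the element $t_i$ lies in the image of $H_{\nu(i)}$. Hence $H_1$ and $H_2$ have the same image $N$, this image is normal, and $G/N=(F(X)\ast S)/\nc{\mathcal R}=Q$. With the obvious maps $\e$ and $\iota$ we get (a) and (c). The group $N$ has property (T), is infinite by (iii), and meets each conjugate of $\iota(S)$ trivially by (c). Thus (ii) gives (b). If $H$ and $S$ are torsion free, so is $G_0$, and (iii) gives (d).

For (e), we first show that the centralizer $C$ of $N$ in $G$ is trivial. Let $\bar a\in N$ be the image of $a_1$. By (F3) each nontrivial power of $\bar a$ has virtually cyclic centralizer. If $C$ contained an element of infinite order, it would therefore contain such a power. Then $N$ would be infinite and virtually cyclic, contrary to (T). So $C$ is a normal torsion subgroup. By (iii), any element of $C$ has a conjugate in $C$ that lifts to an element $g\in G_0$ of finite order with $|g|\le c_0$. The commutator $[g,a_1]$ lies in $K$, so it is trivial by (i). Hence $g\in H_1$, and $g\in\gp{a_1}$ by (F1). Thus $g=1$.

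It follows that $G$ embeds in $\Aut(N)$ and $Q$ embeds in $\Out(N)$, with the same index. Let $Y$ be a finite generating set of $N$ and let $\mathcal X$ be as in (F3). For $\psi\in\Aut(N)$ choose a vertex $z_\psi\in\mathcal X$ minimizing $\max_{y\in Y}d_{\mathcal X}(z,\psi(y)z)$. These minima are bounded by some $R$. Otherwise the rescaled actions would subconverge to an action of $N$ on an $\mathbb R$--tree with no fixed point \cite{Bes,Pau}, against (F2).

The vertex $z_\psi$ is within $R$ of the Cayley graph. If not, every $\psi(y)$ would preserve the complementary component containing $z_\psi$, and $N$ would lie in a conjugate of $\iota(S)$. So after composing $\psi$ with conjugation by an element of $G$, we have $d_{\mathcal X}(1,\psi(y))\le 3R$ for all $y\in Y$. As $\mathcal X$ is locally finite, only finitely many automorphisms satisfy this. Hence $|\Aut(N):G|<\infty$.
\end{proof}

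\section{Proof of Theorem \ref{quot}}

\paragraph{\bf A Greendlinger lemma.}
For the moment let $K$ be any group acting on a set $V$. Suppose that $V$ is the disjoint union of two invariant subsets, whose elements are called {\it points} and {\it axes}. Let $\ell\colon V\times V\to\{0,1,2,\dots\}$ be symmetric and invariant. For each axis $A$ let $p_A\colon V\setminus\{A\}\to\mathbb Z$ be a function, with
$$
p_{gA}(gv)-p_{gA}(gu)=p_A(v)-p_A(u)\qquad (g\in K).
$$
We write $\angle_A(u,v)=|p_A(v)-p_A(u)|$ and assume that for some $\theta,m>0$ the following hold.
\begin{enumerate}
\item[(A1)] If $\angle_A(u,v)>\theta$, then $\ell(u,A)$ and $\ell(A,v)$ are less than $\ell(u,v)$.
\item[(A2)] The stabilizer of $A$ is generated by an element $\rho_A$ such that $p_A(\rho_Au)=p_A(u)+m$ for all $u\ne A$. The elements $\rho_A$ generate $K$.
\end{enumerate}
A {\it rotation} is an element of $K$ that fixes an axis. By (A1) a triangle has at most one large angle: for distinct axes $A,B$ and $u\ne A,B$,
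\begin{equation}\label{beh}
\min\{\angle_A(B,u),\ \angle_B(A,u)\}\le\theta .
\end{equation}

\begin{lem}\label{count}
Let $U\subset V$ be finite and $x\in U$. One can assign integers $\kappa_A\ge0$ to the axes $A\in U\setminus\{x\}$ so that $\sum\kappa_A\le|U|-1$ and the following holds. If $u_0,\dots,u_n\in U\setminus\{A\}$ and $\angle_A(u_j,u_{j+1})\le\theta$ for all $j$, then $\angle_A(u_0,u_n)\le(11+3\kappa_A)\theta$.
\end{lem}

\begin{proof}
Call $C\in U\setminus\{A\}$ a {\it child} of $A$ if $\angle_A(x,C)>4\theta$ and $\angle_B(A,C)\le3\theta$ for all axes $B\in U\setminus\{A,C\}$. Let $\kappa_A$ be the number of children of $A$. Suppose that $C$ is a child of two axes $A,A'$. By (\ref{beh}) we may assume that $\angle_A(x,A')\le\theta$. Then $\angle_A(A',C)>3\theta$, a contradiction. As $x$ is not a child, $\sum\kappa_A\le|U|-1$.

Let $u\in U\setminus\{A\}$ satisfy $\angle_A(x,u)>5\theta$. We claim that $A$ has a child $C$ with $\angle_A(C,u)\le\theta$. Take as {\it candidates} $u$ itself and all axes $C\in U\setminus\{A,u\}$ with $\angle_C(A,u)>2\theta$. By (\ref{beh}) every candidate has $\angle_A(C,u)\le\theta$, and hence $\angle_A(x,C)>4\theta$. Choose a candidate $C$ minimizing $\ell(A,C)$.

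If $C$ is not a child, then $\angle_B(A,C)>3\theta$ for some $B\in U$. By (A1), $\ell(A,B)<\ell(A,C)$, so $B$ is not a candidate. Thus $B\ne u$ and $\angle_B(A,u)\le2\theta$, which gives $\angle_B(C,u)>\theta$. In particular $C\ne u$. Now (\ref{beh}) yields $\angle_C(A,B)\le\theta$ and $\angle_C(B,u)\le\theta$, although $C$ is a candidate. This proves the claim.

So $p_A(U\setminus\{A\})$ is covered by one interval of length $10\theta$ and $\kappa_A$ intervals of length $2\theta$. When extended by $\theta/2$ at both ends, these intervals cover the segment between $p_A(u_0)$ and $p_A(u_n)$.
\end{proof}

\begin{prop}\label{green}
If $o\ne o'$ are points in one $K$--orbit, then $\angle_A(o,o')\ge m-66\theta$ for some axis $A$.
\end{prop}

\begin{proof}
{\it Step 1: an innermost pair.}
Let $\mathcal L$ consist of $o$, $o'$ and all axes $B$ with $\angle_B(o,o')>2\theta$. For such $B$ and any other axis $A$, one of $\angle_B(o,A)$, $\angle_B(A,o')$ exceeds $\theta$. By (\ref{beh}), $p_A(B)$ is within $\theta$ of $p_A(o)$ or $p_A(o')$. Consequently
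\begin{equation}\label{inner}
\angle_A(x,y)\le\angle_A(o,o')+2\theta\qquad\text{for } x,y\in\mathcal L\setminus\{A\}.
\end{equation}
Choose distinct $x,y\in\mathcal L$ in the same orbit with $\ell(x,y)$ minimal. We claim that
\begin{equation}\label{once}
\text{each orbit contains at most one axis $A$ with $\angle_A(x,y)>4\theta$.}
\end{equation}
Two such axes $A,B$ would lie in $\mathcal L$ by (\ref{inner}). By (\ref{beh}) we may assume that $\angle_B(x,A)\le\theta$, so that $\angle_B(A,y)>\theta$. Then (A1) gives $\ell(A,B)<\ell(A,y)<\ell(x,y)$, contrary to the choice of $x,y$.

\smallskip
{\it Step 2: a shortest tree.}
Write $y=\rho_1\cdots\rho_kx$, where $\rho_j$ fixes an axis $A_j$ and $k\ge1$ is minimal. Let $D$ be a closed disc with a base point $\ast\in\partial D$ and a set $P$ of $k$ interior points, the {\it punctures}. A {\it lasso} is a loop that follows an arc from $\ast$ towards a puncture, circles it once, and returns. The group $\pi=\pi_1(D\setminus P,\ast)$ is free on lassos $c_1,\dots,c_k$ whose product is $\partial D$. Define $\varphi\colon\pi\to K$ by $\varphi(c_j)=\rho_j$. It sends every lasso to a nontrivial rotation.

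Let $\widetilde D$ be the universal cover of $D$ branched over $P$. Fix a lift $\tilde\ast$ of $\ast$, so that $\pi$ acts on $\widetilde D$. Each $c_j$ generates the stabilizer of a lift of a puncture. Sending this lift to $A_j$, and $\tilde\ast$ to $x$, defines a $\varphi$--equivariant map $f$ from the preimage of $P\cup\{\ast\}$ to $V$.

Consider arcs in $D$ that meet $P\cup\partial D$ exactly in their ends, these being in $P\cup\{\ast\}$. The {\it length} of such an arc is $\ell(f(\tilde u),f(\tilde v))$, where $\tilde u,\tilde v$ are the ends of any lift. Among the embedded trees made of such arcs, with vertex set $P\cup\{\ast\}$, choose a tree $T$ of least total length.

Cutting $D$ along $T$ gives a polygon $\Delta$ with $2k+1$ sides. Lift it to $\widetilde D$ so that its successive corners are $\tilde v_0=\tilde\ast,\tilde v_1,\dots,\tilde v_{2k}=c_1\cdots c_k\tilde\ast$. Put $v_i=f(\tilde v_i)$, so that $v_0=x$ and $v_{2k}=y$. Let $I$ be the set of $i$ for which $\tilde v_i$ lies over a puncture. We verify three properties.

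\smallskip
(I) {\it If $i\in I$ and $j\ne i$, then $v_j\ne v_i$.}

Suppose that $v_j=v_i$, and let $\sigma\subset D$ be the projection of an arc joining $\tilde v_i$ to $\tilde v_j$ through the interior of $\Delta$. If $\sigma$ ends at $\ast$, then the lasso $c$ along $\sigma$ satisfies $\varphi(c)x=x$. As $\sigma$ is simple, $\partial D=c_1'\cdots c_{k-1}'c$ for some lassos $c'_1,\dots,c'_{k-1}$. This contradicts the minimality of $k$.

Otherwise $\sigma$ is a simple arc between two punctures or a simple loop at a puncture. Let $E$ be the disc formed by a thin neighborhood of $\sigma$ and whatever $\sigma$ encloses. It contains at least two punctures, since a loop joining different corners has edges of $T$ on both sides. The curve $\partial E$ is represented by an element $\gamma\in\pi$ of the following kind. In the case of an arc, $\gamma$ is a product of elements fixing $\tilde v_i$ and $\tilde v_j$ respectively. In the case of a loop, $\gamma$ takes $\tilde v_i$ to $\tilde v_j$. Either way $\varphi(\gamma)$ fixes $v_i$, so it is a rotation. But $\partial D$ is a product of a conjugate of $\gamma^{\pm1}$ and one lasso for each puncture outside $E$. Again $k$ is not minimal.

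\smallskip
(II) {\it If $i\in I$ and $i\ne j,j+1$, then $\angle_{v_i}(v_j,v_{j+1})\le\theta$.}

Otherwise, by (A1), the arcs in $\Delta$ from $\tilde v_i$ to $\tilde v_j$ and to $\tilde v_{j+1}$ are both shorter than the edge of $T$ under the side $\tilde v_j\tilde v_{j+1}$. Remove this edge. One of the two arcs joins the resulting components, and we get a shorter tree.

\smallskip
(III) {\it $\sum_{i\in I}\angle_{v_i}(v_{i-1},v_{i+1})\ge mk$.}

Fix a lift $\tilde v$ of a puncture, and put $A=f(\tilde v)$. Suitable translates of the corners of $\Delta$ over this puncture fit together into one full turn about $\tilde v$. So the sum of $p_{v_i}(v_{i+1})-p_{v_i}(v_{i-1})$ over these corners telescopes to $p_A(\varphi(c)u)-p_A(u)$, where $u\neq A$ and $c$ generates the stabilizer of $\tilde v$. By (A2) this is a nonzero multiple of $m$.

\smallskip
{\it Step 3: the count.}
Apply Lemma \ref{count} to $U=\{v_0,\dots,v_{2k}\}$. By (I) and (II), for $i\in I$ and $A=v_i$ it covers both of the sequences $v_0,\dots,v_{i-1}$ and $v_{i+1},\dots,v_{2k}$. Therefore
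$$
\angle_{v_i}(v_{i-1},v_{i+1})\le\angle_{v_i}(x,y)+(22+6\kappa_{v_i})\theta .
$$
Let $M=\max_{i\in I}\angle_{v_i}(x,y)$. The corners over one puncture give distinct axes in one orbit. By (\ref{once}), at most one of them has $\angle_{v_i}(x,y)>4\theta$. Since $|I|\le2k$ and $\sum_{i\in I}\kappa_{v_i}\le2k$, summing and using (III) gives
$$
mk\le (kM+8k\theta)+44k\theta+12k\theta .
$$
Thus $M\ge m-64\theta$, and (\ref{inner}) completes the proof.
\end{proof}

\paragraph{\bf Axes of the Rips words.}
We return to the setting of Theorem \ref{quot}. The Cayley graph of $G_0$ is assembled from Cayley graphs of the four factors along cut vertices, so it is $\delta$--hyperbolic. We choose $\delta$ to serve both for slim triangles and for the inequality on Gromov products $(x|y)_z$. From now on $O(1)$ denotes a quantity bounded in terms of the data fixed before $\lambda$ (including $m$), and $\lambda$ is assumed to be large.

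\begin{lem}\label{coset}
The number of elements of a left coset of $\gp{a_1}$ or $\gp{a_2}$ that lie within distance $R$ of a different such coset is bounded in terms of $R$.
\end{lem}

\begin{proof}
We may assume that the first coset is $\gp a\le H_\nu$. If the second does not lie in $H_\nu$, then all paths from it to $H_\nu$ pass through one vertex of $H_\nu$. If it does, then by (F1) it contains at most one element $a^ju$ for each $u\in H_\nu$. In both cases the size of the $R$--ball in $H_\nu$ is a bound.
\end{proof}

An {\it axis} is a pair $A=(i,g\gp{r_i})$ with $g\in G_0$. We view it as the bi--infinite path that reads the word (\ref{rel}) periodically, one period starting at $g$. Its stabilizer in $G_0$ is generated by $\rho_A=gr_ig^{-1}\in K$. Each period consists of $m$ {\it blocks}, labelled $a^eb$ or $a^et_i$. The initial vertices of the blocks are the {\it nodes} of $A$. We number them consecutively as $z_s$, $s\in\mathbb Z$, so that $\rho_Az_s=z_{s+m}$. Distances to an axis are always measured to its set of nodes.

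The blocks are quasi--geodesics with constants $O(1)$, and $d(z_s,z_{s+1})=\lambda+O(1)$. For $u\in\{b,t_i\}$ the quasi--geodesic rays $(u^{-1}a^{-j})_{j\ge0}$ and $(a^j)_{j\ge0}$ diverge. This is clear if $u\in\gp a$, and follows from Lemma \ref{coset} otherwise. Hence $(z_{s-1}|z_{s+1})_{z_s}\le c$ for some $c=O(1)$.

The usual argument for broken geodesics now applies. For any $x\in G_0$,
\begin{equation}\label{chain}
(x|z_{s-1})_{z_s}\ge\tfrac\lambda3\ \Longrightarrow\
(x|z_{s+1})_{z_s}\le c+\delta\ \Longrightarrow\
(x|z_s)_{z_{s+1}}\ge\tfrac\lambda3 .
\end{equation}
The first implication is hyperbolicity, and the second holds because the last two products add up to $d(z_s,z_{s+1})$. If $d(x,z_j)\le d(x,z_{j+1})$, then the first inequality holds for $s=j+1$. So all three hold for every $s>j$, and the middle one says that $d(x,z_{s+1})=d(x,z_s)+\lambda+O(1)$. The same is true with the order of the nodes reversed. Taking $x=z_j$, we get
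$$
d(z_j,z_s)=|s-j|\,(\lambda+O(1)).
$$

We may thus define $p_A(x)$ as the least index of a node nearest to $x$, and we have
\begin{equation}\label{far}
d(x,z_s)\ge d(x,A)+0.99\lambda\,(|s-p_A(x)|-1).
\end{equation}
If $p_A(x)<s<p_A(y)$, then (\ref{chain}) and its mirror image give $(x|z_{s+1})_{z_s}\le c+\delta$ and $(y|z_{s+1})_{z_s}\ge\lambda/3$. Hence $(x|y)_{z_s}\le c+2\delta$, that is,
\begin{equation}\label{near}
d(z_s,[x,y])=O(1)\qquad\text{if } p_A(x)<s<p_A(y).
\end{equation}
In particular, a geodesic between two nodes passes within $O(1)$ of the intermediate nodes, in order. So axes, like their blocks, are quasi--geodesics with constants $O(1)$.

\begin{lem}\label{overlap}
If $x,y$ are nodes of an axis $B\ne A$, then $|p_A(x)-p_A(y)|\le20$.
\end{lem}

\begin{proof}
Otherwise, by (\ref{near}), a segment of $[x,y]$ of length $12\lambda$ follows a subpath of $A$ and a subpath of $B$ within $O(1)$. Each of these subpaths meets at most one occurrence of the word $t_i$ that ends a period. Discarding these occurrences, we find subpaths $\alpha\subset A$ and $\beta\subset B$ that avoid them and have their ends within $O(1)$ of the ends of one segment of length $3\lambda$.

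The path $\alpha$ contains a full power $a^e$, where $e\ge\lambda$, while $\beta$ meets at most five blocks. So at least $\lambda/5$ vertices of this power lie within $O(1)$ of a single one of those blocks. By Lemma \ref{coset} the two powers run in the same coset of $\gp a$.

Hence $\alpha$ and $\beta$ lie in one coset of the free group $\gp{a,b}$, and they are reduced paths in its Cayley tree. Their ends are $O(1)$--close in this tree too, because balls in $H_\nu$ are finite. So they share a subpath whose ends are $3\lambda+O(1)$ apart in $G_0$. It contains a subpath labelled $ba^eb$. Both $\alpha$ and $\beta$ traverse this in the same direction, since their labels are positive words. By (\ref{rel}), the power $a^e$ determines the relator and the position in it. Thus $A=B$, a contradiction.
\end{proof}

Let $V$ consist of the points of $G_0$ and all the axes, and let $\ell$ be the distance between them. For an axis $B\ne A$ let $p_A(B)$ be the minimum of $p_A$ on the nodes of $B$. Invariance and (A2) are clear.

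We check (A1) with $\theta=25$. Suppose that $\angle_A(u,v)>25$, and let $x,y\in G_0$ realize the distance $\ell(u,v)$. By Lemma \ref{overlap}, $|p_A(x)-p_A(y)|\ge6$. Choose $s$ between these two indices and at least $2$ away from both. Then (\ref{near}) and (\ref{far}) give
$$
\ell(u,v)\ge d(x,z_s)+d(z_s,y)-O(1)>\ell(u,A)+\ell(A,v).
$$
Since $m-66\theta>0.9m+2$, Proposition \ref{green} and (\ref{near}) yield the following.

\begin{cor}\label{nine}
If $x\ne y$ in $G_0$ have the same image in $G$, then some axis has nodes $z_s$ and $z_{s+0.9m}$ within $O(1)$ of $[x,y]$. \qed
\end{cor}

\paragraph{\bf The quotient.}
It remains to draw the standard conclusions from Corollary \ref{nine}.

\begin{proof}[Proof of Theorem \ref{quot}]
(i) The corollary shows that $|g|\ge0.9m\lambda-O(1)$ for $1\ne g\in K$.

(ii) Present $G$ relative to $S$ by the words $r_i$ and finite sets of defining relators of $H_1$ and $H_2$. In this part ``bounded'' may depend on $\lambda$. By the normal form theorem for free products, words of bounded length that are trivial in $G_0$ have bounded area. It suffices to show that every nonempty word $W$ that is trivial in $G$ can be shortened at the cost of bounded area.

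This is clear if the path labelled $W$ in the Cayley graph of $G_0$ is not an $(8\delta+1)$--local geodesic. Otherwise the path is a quasi--geodesic with constants $O(1)$ and has distinct ends \cite[III.H.1.13--1.14]{BH}. By Corollary \ref{nine} it has vertices $u,u'$ within $O(1)$ of nodes $z_s,z_{s+0.9m}$ of an axis $A$. Inverting $W$ if necessary, assume that $u$ comes first.

The subword $W_1$ read from $u$ to $u'$ has bounded length, which is at least $0.8m\lambda$. Since $\rho_A^{-1}z_{s+0.9m}=z_{s-0.1m}$, the element $u^{-1}\rho_A^{-1}u'$ is represented by a word $W_2$ of length at most $0.2m\lambda$. In $G_0$ we have $W_1W_2^{-1}=u^{-1}\rho_Au$, a conjugate of some $r_i$ by an element of bounded length. So replacing $W_1$ by $W_2$ costs bounded area.

(iii) Suppose that $g\notin K$ and $1\ne g^n\in K$, and let $x\in G_0$. We claim that
\begin{equation}\label{less}
d(x',g'x')\le d(x,gx)-\lambda\quad\text{for some } g'\in Kg,\ x'\in G_0 .
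\end{equation}
Apply Corollary \ref{nine} to $x$ and $g^nx$ to get an axis $A$ with two distinguished nodes. Both ends of $[x,g^nx]$ are moved by $g$ through the distance $d(x,gx)$. By the four point inequality, no point of this geodesic is moved more than $d(x,gx)+2\delta$. So the distinguished nodes are moved at most $d(x,gx)+O(1)$.

As $g\notin K$, we have $gA\ne A$. Let $z_e$ and $gz_{e'}$ be nodes at distance $\ell(A,gA)$. By (\ref{far}) and Lemma \ref{overlap}, all nodes of $gA$ project to $A$ within $21$ indices of $z_e$. Likewise all nodes of $A$ project to $gA$ within $21$ indices of $gz_{e'}$. Applying (\ref{far}) first to $A$ and then to $gA$, we get for every $j$
$$
d(z_j,gz_j)\ge\ell(A,gA)+0.99\lambda\,(|j-e|+|j-e'|-44).
$$
For one of the two distinguished nodes, $|j-e|+|j-e'|\ge0.9m$. Therefore
$$
d(x,gx)\ge\ell(A,gA)+0.8m\lambda .
$$
Now choose an integer $h$ with $|e+hm-e'|\le m/2$, and put $g'=\rho_A^hg$ and $x'=z_{e'}$. The point $g'x'$ is at distance $\ell(A,gA)$ from $z_{e+hm}$. So $d(x',g'x')\le\ell(A,gA)+0.6m\lambda$, which proves (\ref{less}).

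Given an element of order $n>1$ in $G$, choose a lift $g$ and a point $x$ so that $d(x,gx)$ is least possible. Then (\ref{less}) fails, so $g^n=1$. Finally, $a_1\notin K$ by (i), and (\ref{less}) fails for $g=a_1$ and $x=1$ because $|a_1|=1<\lambda$. So no nontrivial power of $a_1$ lies in $K$.
\end{proof}

\section{Applications}

The applications in \cite[Section 3]{BO} can now be based on the proof above. We recall one of them.

\medskip
\paragraph{\bf Outer automorphisms of Kazhdan groups.}
Our kernel $N$ is a quotient of $H_2$, so it always has property (T). Any group is finitely presented with respect to itself, so we may take $S=Q$.

\begin{cor}[\cite{BO}]
Every finitely generated group $Q$ acts on some group $N$ with property (T) in such a way that $Q$ embeds in $\Out(N)$ with finite index and $N\rtimes Q$ is hyperbolic relative to $Q$.
\end{cor}

\begin{proof}
For $S=Q$ the sequence in Theorem \ref{rips} splits by (c). Now use (b) and (e).
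\end{proof}

\end{document}
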